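# Complexity of post-measurement Quantum Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the sign problem generated by SU(2)-symmetric measurements of the square-lattice Heisenberg antiferromagnet has no general solution unless the polynomial hierarchy collapses. We consider the columnar dimer model at any fixed, sufficiently weak interdimer coupling and any fixed, sufficiently low temperature, including zero. After one round of total-spin measurements on disjoint pairs, estimating a single spin correlation to constant accuracy is PP-hard. Nearest-neighbor measurements already suffice. The outcomes known to be sign-free, singlets on nearest neighbors and triplets on next-nearest neighbors, form a maximal class: they can be simulated in polynomial time, and admitting either remaining outcome type gives a PP-hard problem. The proof converts rare quantum fluctuations into gates, and protects these gates with a threshold theorem for correlated faults of arbitrary sign.

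## I. Introduction

Measurements can reorganize the correlations of a low-energy quantum state. In a Euclidean path integral they appear as defects at one imaginary time [1], which makes them a natural target for quantum Monte Carlo (QMC).

Baweja, Luitz and Garratt [2] developed a post-measurement stochastic series expansion (SSE) and applied it to total-spin measurements on pairs of sites in the Heisenberg antiferromagnet. Their weights are nonnegative for singlet outcomes on nearest neighbors (NN) and triplet outcomes on next-nearest neighbors (NNN). The other two outcomes produce a sign problem. Because the signs come from a finite interval of imaginary time, they asked whether this problem might be resolvable.

Here we show that in general it is not. The obstruction occurs in the model of Ref. [2], deep in its trivial dimerized phase, and it applies to every basis and resummation with efficiently computable weights. We also observe that the recent six-vertex algorithm of Chen and Liu [3] makes the sign-free class of Ref. [2] provably efficient.

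Earlier hardness results use resources that are absent here. Troyer and Wiese [4] encode a problem in frustrated couplings, whereas our couplings are periodic, unfrustrated and independent of the problem. Singlet/triplet measurements are universal for post-selected [5] and ordinary [6] quantum computation, but those constructions measure each spin repeatedly. Universality and sampling hardness at nonzero temperature are known for Hamiltonians engineered for that purpose [7,8]. Closest to our threshold theorem is the work of Harley, Witteveen and Malz [9], who establish hardness for two-dimensional tensor networks that describe post-selected circuits with independent depolarizing noise (see also Ref. [10]). Our faults arise from thermal and quantum fluctuations. They are correlated and have no probabilistic interpretation, so a different argument is needed.

Section II fixes definitions and Sec. III states the results. In Sec. IV we construct gates at leading order in the interdimer coupling, and in Sec. V we prove the threshold theorem. Section VI combines the two to treat the exact thermal and ground states. We close in Sec. VII with limitations and open questions.

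## II. Background

### A. Model and post-measurement states

We take $N$ spins-1/2 on a periodic square lattice with even sides, and
$$H=\sum_{(jk)\in{\rm NN}}J_{jk}\,\mathbf S_j\cdot\mathbf S_k .$$
In the columnar dimer model $J_{jk}=J_2=1$ on the *dimers* joining $(x,2y)$ to $(x,2y+1)$, and $J_{jk}=J_1=\epsilon$ on the remaining *weak bonds*. The dimers form a square lattice, on which we use graph distance. We write $|0\rangle$ for the product of dimer singlets. The staggered spin is $\mathbf M_j=\mathbf S_j$ on sublattice $A$ and $\mathbf M_j=-\mathbf S_j$ on sublattice $B$.

A *record* $\mathbf s$ is a set of disjoint NN or NNN pairs together with their outcomes. Singlet and triplet outcomes correspond to $P^0=\frac14-\mathbf S_j\cdot\mathbf S_k$ and $P^1=1-P^0$. With $P^{\mathbf s}$ the product of these projectors and $\rho\propto e^{-\beta H}$,
$$p^{\mathbf s}={\rm Tr}[P^{\mathbf s}\rho],\qquad \langle O\rangle^{\mathbf s}={\rm Tr}[OP^{\mathbf s}\rho P^{\mathbf s}]/p^{\mathbf s}.$$

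### B. Computational complexity

PP is the decision class associated with exact counting, and it contains NP. We use three standard results.

1. Every language in PP is decided by a uniform family of polynomial-size post-selected circuits of Hadamard, NOT and Toffoli gates [11]. A flag qubit reads 1 with nonzero probability, and conditioned on this an answer qubit is correct with probability at least $0.99$.
2. A sum of exponentially many efficiently computable nonnegative weights can be estimated to inverse-polynomial relative error in ${\rm BPP}^{\rm NP}$ [12].
3. If ${\rm PP}\subseteq{\rm BPP}^{\rm NP}$, the polynomial hierarchy collapses, by Toda's theorem [13].

A *Monte Carlo representation* is a family of real weights $w_{\mathbf s}(c)$, computable in polynomial time on configurations $c$ of polynomial length. We require that $\sum_c w_{\mathbf s}(c)$ equal $p^{\mathbf s}$ to within one percent, up to a positive factor independent of $\mathbf s$. The *average sign* is $\sum_c w_{\mathbf s}(c)/\sum_c|w_{\mathbf s}(c)|$. No locality or mixing time is assumed.

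## III. Results

We consider two sets of outcome types:

- **(a)** NN singlets and NN triplets;
- **(b)** NN singlets, NNN triplets and NNN singlets.

**Theorem 1.** *There is an $\epsilon_0>0$ with the following property. Take either set (a) or (b), and any language in PP. A polynomial-time algorithm maps each input to a lattice, a record $\mathbf s$ of that type, and an unmeasured NN pair $(jk)$. For all*
$$0<\epsilon\le\epsilon_0,\qquad 4\ln(1/\epsilon)\le\beta\le\infty, \tag{1}$$
*the record has $p^{\mathbf s}>0$. Moreover, $\langle\mathbf S_j\cdot\mathbf S_k\rangle^{\mathbf s}>0.2$ for inputs in the language and $\langle\mathbf S_j\cdot\mathbf S_k\rangle^{\mathbf s}<-0.7$ otherwise.*

Neither $\epsilon$ nor $\beta$ scales with $N$. In particular, an efficient quantum algorithm for these correlations would imply ${\rm PP}={\rm BQP}$.

**Corollary 2.** *Fix parameters obeying Eq. (1). Unless the polynomial hierarchy collapses, no Monte Carlo representation has average sign at least $1/{\rm poly}(N)$ on all records of type (a). The same holds for type (b).*

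*Proof.* We use the familiar link between sign-free models and approximate counting [14]. Given such a representation, estimate the positive and negative parts of the sum separately. This gives the sum to within one percent in ${\rm BPP}^{\rm NP}$. Repeat with a singlet outcome added on $(jk)$. The ratio approximates $\frac14-\langle\mathbf S_j\cdot\mathbf S_k\rangle^{\mathbf s}$, so ${\rm PP}\subseteq{\rm BPP}^{\rm NP}$. ∎

The complementary statement is an application of Ref. [3], derived in Appendix B.

**Proposition 3.** *Let $\beta$ and all $J_{jk}\ge0$ be rational, and let $\mathbf s$ contain only NN singlets and NNN triplets. Then any $\langle\mathbf S_j\cdot\mathbf S_k\rangle^{\mathbf s}$ can be estimated to error $\eta$ in randomized time polynomial in the input length, $\beta\sum J_{jk}$ and $1/\eta$.*

Every larger set of outcome types contains (a) or (b), so this class is maximal.

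## IV. Gates from measurements

In this section we work at leading order in $\epsilon$. We show that measurements can prepare any real singlet state of a fixed number of spins, to any accuracy.

### A. Wires and loops

A *wire* is a path of adjacent dimers, each entered at one site and left at the other, with an NN singlet outcome joining each exit to the next entry. In the state $|0\rangle$ it teleports a spin, up to a nonzero scalar. Its exits all lie on one sublattice, which we call its type.

A wire can always step left or right. It can step up in columns of one parity and down in the others. Any drawing of noncrossing wires can therefore be placed on the lattice after magnification. Unused dimers are made *idle* by a singlet outcome on the dimer itself.

A wire starting at an unmeasured site carries a maximally mixed spin, and a wire ending at an unmeasured site discards its spin. A single dimer emits a singlet into two wires of opposite types.

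A closed wire is a *neutral loop*. Changing exactly one of its outcomes to a triplet gives a *forced loop*. This outcome pattern annihilates $|0\rangle$, because the singlet outcomes leave the last pair in a singlet. Observing it therefore selects a fluctuation.

A *gadget* is a record on a finite region, with forced loops at distance at least 8 from one another and from the boundary. Its *leading state* is defined as
$$|\chi\rangle=\prod_{F}\Big(\frac12\sum_{(jk)\sim F}\mathbf M_j\cdot\mathbf M_k\Big)|0\rangle , \tag{2}$$
where $F$ runs over forced loops and $(jk)$ over weak bonds with at least one end in $F$. Projecting this state onto the record and tracing out internal spins defines a completely positive map on the external wires.

We call a map *realizable* if it is a limit of positive multiples of such maps. An operator $K$ is realizable if $\varrho\mapsto K\varrho K^\dagger$ is. Realizability is preserved by limits and by planar composition.

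Since $\mathbf S_j+\mathbf S_k$ annihilates a singlet, an inserted operator $M^a$ moves unchanged across dimers and NN singlets. It changes sign across an NNN singlet. This gives three rules of the kind used for valence-bond overlaps [15].

1. On an open wire, an insertion applies $M^a$ to the carried spin.
2. On a neutral loop, one insertion gives zero. Two insertions $M^a,M^b$ multiply the amplitude by $\frac12{\rm Tr}[S^aS^b]=\delta^{ab}/4$.
3. On a forced loop, one insertion leaves the triplet pair in a state proportional to $M^a|{\rm singlet}\rangle$. The three such states are orthogonal and have equal nonzero norms.

### B. A sign-free gate

We first realize
$$G_t=e^{t\,\mathbf M_1\cdot\mathbf M_2},\qquad t\ge0,$$
on two neighboring wires of any types.

Stack three rectangular loops $F_1,F_0,F_2$, each $m$ dimers wide with $m$ even, and ten dimers high. Consecutive loops are joined by $m$ weak bonds. Make $F_0$ neutral and $F_1,F_2$ forced. Let wire 1 touch the bottom of $F_1$ through two weak bonds, and wire 2 touch the top of $F_2$ through two. All other neighbors of the forced loops are idle.

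In Eq. (2), a bond ending on an idle dimer excites that dimer and is projected out. A bond with both ends in a forced loop leaves the loop in a total singlet, and is also projected out. The remaining bonds end on a wire or on $F_0$. Rules 1–3 give the Kraus operators
$$K^{ab}\propto4M_1^aM_2^b+\frac{m^2}{4}\delta^{ab}, \tag{3}$$
where $a,b$ label the two discarded triplets. Hence
$$\sum_{ab}K^{ab}\varrho K^{ab\dagger}\propto\varrho+\frac{16}{3m^2}\{\mathbf M_1\cdot\mathbf M_2,\varrho\}+O(m^{-4}).$$
Repeating the gadget $\lfloor3m^2t/16\rfloor$ times and taking $m\to\infty$ gives $G_t$. The decoherence caused by discarding the triplets vanishes in this limit.

For set (b), displace one dimer in the middle of a vertical side of each forced loop inward by one column. This creates two NNN pairs, to which we assign one triplet and one singlet. Every contact site is still connected to one end of the triplet pair through dimers and NN singlets, so Eq. (3) is unchanged.

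### C. Reversing the sign

We next realize $G_t$ for $t<0$. For set (b), shift the upper half of $F_0$, together with $F_2$ and wire 2, sideways by one column. Each vertical side of $F_0$ now contains one NNN singlet. This reverses the sign of the second term in Eq. (3), and therefore of $t$.

For set (a) we build a classical reference frame, adapting an idea of Rudolph and Virmani [6] to a planar layout. There are four steps.

*Sources.* Start $r$ parallel $A$ wires in the maximally mixed state. By the Trotter formula, $\exp(t\sum_i\mathbf S_i\cdot\mathbf S_{i+1})$ is realizable. Taking $t\to\infty$ gives the symmetric projector, which is proportional to $\int d\mathbf n\,(|\mathbf n\rangle\langle\mathbf n|)^{\otimes r}$. This is a source of arbitrarily many spins polarized along one uniformly random direction $\mathbf n$.

*Fields.* Couple $r'$ of these spins in succession to another wire using $G_{2s/r'}$, and discard them. As $r'\to\infty$ this applies $e^{s\,\mathbf n\cdot\mathbf M}$ for any $s\ge0$, uniformly in $\mathbf n$.

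*Links.* Take a spin from a source $\mathbf n$. Use a second source $\mathbf n'$ to polarize a maximally mixed $B$ wire, with $s\to\infty$, so that $\langle\mathbf S\rangle=-\mathbf n'/2$. The normalization is independent of $\mathbf n'$. An NN triplet outcome on these two spins multiplies the distribution of directions by $(3-\mathbf n\cdot\mathbf n')/4$.

*Frames.* Arrange sources $\mathbf n_1,\mathbf n_2,\dots$ in a planar strip of triangles $(i,i+1,i+2)$. For each triangle, place the same number of links on each of its sides. By the arithmetic-geometric mean inequality,
$$\prod_{\rm sides}(3-\mathbf n\cdot\mathbf n')\le(7/2)^3,$$
with equality exactly when the three directions sum to zero. As the number of links grows, the distribution converges to a uniformly rotated $120^\circ$ pattern. The sources $\mathbf n_1,\mathbf n_3,\mathbf n_5,\dots$ along one edge of the strip cycle through its three directions.

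Now run wire 2 along that edge, with wire 1 on its other side. The three directions positively span a plane, so products of fields approximate $e^{\mathbf v\cdot\mathbf S}$ for every $\mathbf v$ in the plane. These operators generate a copy of ${\rm SL}(2,\mathbb R)$, which contains the $\pi$ rotation $\mathcal R$ about the normal.

We can thus apply $\mathcal R^{-1}G_t\mathcal R$ with a uniformly random rotation axis. The average of $\mathcal R^{-1}\mathbf M_2\mathcal R$ is $-\mathbf M_2/3$, so the resulting map is
$$\varrho\mapsto\varrho-\frac t3\{\mathbf M_1\cdot\mathbf M_2,\varrho\}+O(t^2).$$
Repeating it with independent strips and $t\to0$ gives every $G_{t'}$ with $t'<0$.

### D. Singlet states

**Lemma 4.** *With either set of outcomes, every nonzero real total-singlet state of 16 or 20 wires of alternating types is realizable.*

*Proof.* Start from singlets on consecutive pairs of wires. We can apply $e^{t\mathbf S_i\cdot\mathbf S_{i+1}}$ for all real $t$. For transpositions $\sigma,\sigma'$ we have $[\sigma,[\sigma,\sigma']]=2\sigma'-2\sigma\sigma'\sigma$. The real Lie algebra $\mathfrak g$ generated by these gates therefore contains every $\mathbf S_i\cdot\mathbf S_{i'}$.

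Kempe, Bacon, Lidar and Whaley [16] proved that exchange interactions generate a Lie algebra containing $\mathfrak{su}(d)$ on the $d$-dimensional singlet sector. On that sector, $\mathfrak g+i\mathfrak g$ thus contains $\mathfrak{sl}(d,\mathbb C)$. Taking real parts gives $\mathfrak g\supseteq\mathfrak{sl}(d,\mathbb R)$. Finite products of our gates therefore include ${\rm SL}(d,\mathbb R)$, which is transitive on nonzero real vectors. ∎

## V. Protected networks

At fixed $\epsilon$ and $\beta$ every gadget has a nonzero error. Here we construct tensor networks whose normalized output survives such errors. This section makes no reference to the Heisenberg model.

### A. Tiles

A *tile* is a tensor with four binary legs,
$$T(x)=1_{\mathcal C}(x)(-1)^{f(x)},\qquad x\in\mathbb F_2^4,$$
where $\mathcal C$ is a linear subspace and $f$ has degree at most three. This finite set includes wires, crossings, copy tensors, parity constraints and the blank tile $\mathcal C=\{0\}$. Unused legs are fixed to zero at both ends. One additional *marked* tile copies one leg to an open fifth leg $z$ and fixes its other legs to zero.

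Up to normalization, tiles implement Hadamard, $Z$ and doubly controlled $Z$ gates, as well as $|0\rangle$ and $\langle0|$. For a post-selected circuit $U$ as in Sec. II B, we can therefore construct a network of polynomially many tiles on a torus, with value
$$\psi(z)\propto\langle0\cdots0|U^\dagger\,\Pi_{{\rm flag}=1,\,{\rm answer}=z}\,U|0\cdots0\rangle. \tag{4}$$
Here $\Pi$ projects onto the indicated values. Let $\Omega$ be the number of tiles. We arrange that the $3\times3$ square around the marked tile contains only blanks and the wire feeding it.

We will repeatedly use the following *pinning bound*. Delete some tiles and fix the exposed legs to arbitrary values. The allowed assignments of the other legs form either the empty set or a coset of the assignments obtained with all pins zero. The latter extend by zeros to the intact network. Thus the pinned value is bounded in modulus by the value of the intact network with all signs dropped. If external legs are also fixed, the bound holds with those legs set to zero.

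### B. Encoding

We use the 15-qubit Reed–Muller code [17],
$$E|x\rangle=\frac14\sum_{v\in\mathbb F_2^4}\big|(x+v\cdot i)_{i\in\mathbb F_2^4\setminus\{0\}}\big\rangle.$$
It satisfies $E^TE=1$, and $E^TOE\propto1$ for every operator $O$ on at most two qubits. A polynomial of degree at most three sums to zero over $\mathbb F_2^4$, so
$$(E^{\otimes4}T)(y)\propto\phi(y)\prod_{i\ne0}(-1)^{f(y_i)}. \tag{5}$$
Here $y_i\in\mathbb F_2^4$ collects coordinate $i$ of the four legs. The function $\phi$ is the indicator of the subspace $\bar{\mathcal C}$ of affine maps $i\mapsto y_i$ whose value at $0$ lies in $\mathcal C$.

We realize Eq. (5) by comparing copies, in the spirit of ancilla verification [18]. Build nine *copies* of $\phi$ from copy and parity tiles, with outputs $y^{ab}$ for $a,b\in\{1,2,3\}$. For each $i$, add a *combiner*. It imposes $y_i^{a1}=y_i^{a2}=y_i^{a3}$ for every $a$, outputs $y_i=\sum_a y_i^{a1}$, and applies $(-1)^{f(y_i)}$. The contraction is a positive multiple of Eq. (5).

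Draw this network with tiles, assigning each connecting wire to its combiner. Every tile then involves at most two of the 24 parts.

Suppose one tile is replaced by an arbitrary tensor. We claim that the result is the ideal tensor acted on by a sum of operators, each supported on at most two coordinates $i$. Pauli operators span all matrices, so each faulty part can be expanded as Pauli operators on the legs of its ideal version. The invertible signs $(-1)^{f(y_i)}$ can be applied last. Let $I$ be the set of faulty combiners. Copy $ab$ then supplies $X^{u_{ab}}Z^{v_{ab}}\phi$, where $u_{ab}$ and $v_{ab}$ are supported on $I$ unless that copy is faulty.

- The pointwise product over $b$ is zero or proportional to $X^{u_{ab}}Z^{\sum_{b'}v_{ab'}}\phi$, for any choice of $b$. Choose a fault-free copy. The result $X^{u_a}Z^{v_a}\phi$ has $u_a$ supported on $I$.
- The convolution over $a$ is zero or proportional to $X^{\sum_{a'}u_{a'}}Z^{v_a}\phi$, for any choice of $a$. Choose an $a$ with no faulty copy. Then $v_a$ is supported on $I$.

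This proves the claim. Contracting with four intact encoded neighbors turns these errors into scalars, since $E^TOE\propto1$.

Finally, stretch the drawing by a factor of two, inserting wires and blanks. Any $2\times2$ square now contains exactly one original tile, and its four unused outer legs are fixed to zero from outside. An arbitrary fault on such a square is therefore equivalent to a fault on one original tile.

We call the stretched drawing a *block*. All blocks are padded to a common side $\lambda$ with matching leg positions, and the extra legs, fixed to zero, are included in $E$. For the marked tile we use any stretched network of copy and parity tiles that encodes its four legs and feeds $z$ to a single marked tile.

Substitute blocks for tiles $\nu$ times. The resulting torus has $L^2=\Omega\lambda^{2\nu}$ tiles, one of which, denoted $*$, is marked. By induction, a level-$l$ block has side $\lambda^l$ and contracts to $cE_l^{\otimes4}T$. Here $c>0$ and $E_l$ is the concatenated encoding. With signs dropped, it contracts to $cE_l^{\otimes4}|T|$ with the same $c$.

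We divide the network by its sign-free value summed over $z$, and normalize $\psi$ accordingly. The unencoded network is integer-valued and has at most $4^\Omega$ assignments, so $\|\psi\|\ge4^{-\Omega}$.

**Lemma 5.** *Put $\kappa=32\lambda^2$. Let a set $Y$ of tiles fit in a $d\times d$ square, with $\kappa d\le\lambda^\nu/2$. There is a box $Q\supseteq Y$ of side at most $\kappa d/8$ with the following property. If $*\notin Q$, then deleting $Y$ and pinning its legs multiplies the contraction of $Q$ by a scalar of modulus at most $2^{24}$.*

*Proof.* Take the least $l$ with $\lambda^l\ge d$. Then $Y$ lies in a $2\times2$ square of level-$l$ blocks, which lies in a $2\times2$ square of level-$(l+1)$ blocks. Let $Q$ be the $4\times4$ square concentric with the latter. Its side is $4\lambda^{l+1}\le\kappa d/8$. Contracting the level-$l$ blocks reduces the fault to the $2\times2$ case above, so it acts as a scalar.

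The intact box is a multiple of $E_{l+1}^{\otimes16}T_Q$, where $T_Q$ is an integer-valued contraction over 24 internal legs. Its sign-free version has entries at most $2^{24}$, and all nonzero entries of $E_{l+1}$ are equal. Applying the pinning bound at a nonzero entry bounds the scalar. If $T_Q=0$, take the scalar to be zero. ∎

### C. Threshold

Consider *cells* $(u,t)\in\mathbb Z_L^2\times\mathbb Z_n$ with the $\ell^\infty$ metric. The *surface* cells $t=0$ carry the doubled tiles $T\otimes T$, with one factor for the ket and one for the bra.

A *fault model of strength $\delta$* assigns a tensor $\Phi_Y$ to each connected set $Y$ of cells, with
$$\|\Phi_Y\|_1\le\delta^{|Y|}, \tag{6}$$
where the norm is the sum of the moduli of the entries. This tensor replaces the surface tiles of $Y$, and is a number if there are none. If $*\in Y$, it also carries the output indices, in a space of dimension at most 16.

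Let $R$ be the sum, over all sets of cells, of the network with each connected component of that set replaced in this way.

**Theorem 6.** *For every sufficiently small fixed $\delta$, one can choose $\lambda^\nu={\rm poly}(\Omega)$ so that, for every $n$ and every fault model of strength $\delta$,*
$$R=\Xi\,\big[\,|\psi\rangle\langle\psi|+O(\delta)\|\psi\|^2\big],\qquad\Xi\ne0. \tag{7}$$
*The implied constant is absolute. Moreover $|\Xi|\ge e^{-L^2}|\Xi_0|$, where $\Xi_0$ is the total weight of the fault sets that avoid the surface.*

*Proof.* We group faults at all scales, following Ref. [19]. Put $d(Y)=1+{\rm diam}\,Y$, and call $Y,Y'$ *close* if
$${\rm dist}(Y,Y')\le\kappa\min\{d(Y),d(Y')\}.$$
Starting from single cells, merge close sets until none remain. A set that merges into one piece is a *cluster*.

Appendix A shows that fault sets correspond bijectively to families of clusters, no two of which are close. It also gives absolute constants $\alpha,K$ such that
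$$d(Y)\le|Y|^\alpha,\qquad\#\{\text{clusters of size }r\text{ containing a given cell}\}\le K^r. \tag{8}$$

A cluster meeting the surface is *large* if $\kappa d(Y)>\lambda^\nu/2$. It is *near* if it is not large and ${\rm dist}(Y,*)\le\kappa d(Y)$. All other clusters, including those that avoid the surface, are *harmless*.

*Removing harmless clusters.* Those that avoid the surface are already numbers. Remove the others in order of increasing $d$, applying Lemma 5 to the ket and the bra. For this we need the box of $Y$ to contain no other remaining fault.

Large clusters and remaining harmless clusters have $d(Y')\ge d(Y)$, so they lie farther away than $\kappa d(Y)$. A near cluster with $d(Y')\ge d(Y)/8$ lies farther away than $\kappa d(Y)/8$. A smaller near cluster lies within $\kappa d(Y)/4$ of $*$, and so is farther than $3\kappa d(Y)/4$ from $Y$.

Each harmless cluster therefore contributes a scalar $w(Y)$ depending only on $Y$, with $|w(Y)|\le2^{48}\delta^{|Y|}$. We obtain
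$$R=\sum_{\mathcal F}\mathcal V(\mathcal F)\,\Xi(\mathcal F). \tag{9}$$
Here $\mathcal F$ runs over families of mutually non-close large and near clusters, and $\mathcal V(\mathcal F)$ is the network with only those faults. The factor $\Xi(\mathcal F)$ is the partition function of the harmless clusters that are not close to any member of $\mathcal F$.

*Controlling the normalization.* The Kotecký–Preiss theorem [20] applies if, for every cluster $Y$,
$$\sum_{Y'\text{ close to }Y}|w(Y')|e^{|Y'|}\le|Y|.$$
It states that the partition function is then nonzero, and that deleting any clusters close to $Y$ changes its logarithm by at most $|Y|$ in modulus. We give large and near clusters weight zero. By Eq. (8), the left side is at most
$$2^{48}|Y|\sum_{r\ge1}(2\kappa r^\alpha+1)^3(eK\delta)^r,$$
so the condition holds for small $\delta$. Consequently $\Xi:=\Xi(\emptyset)\ne0$ and
$$|\Xi(\mathcal F)/\Xi|\le\prod_{Y\in\mathcal F}e^{|Y|}.$$
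Deleting the clusters that contain each of the $L^2$ surface cells gives $|\Xi|\ge e^{-L^2}|\Xi_0|$.

*Bounding the remaining faults.* For every $\mathcal F$, the pinning bound gives $\|\mathcal V(\mathcal F)\|_1=O(1)\prod_Y\delta^{|Y|}$.

If $\mathcal F$ contains only near clusters, this bound gains a factor $\|\psi\|^2$. All faults then lie in the $3\times3$ square of level-$\nu$ blocks around $*$. The exterior contracts to a multiple of
$$\sum_x\psi(x)\,E_\nu|x\rangle\otimes(E_\nu|0\rangle)^{\otimes11}.$$
The two encoded vectors are equal multiples of indicators of cosets of one subspace. The coset argument behind the pinning bound therefore bounds the coefficient of each $\psi(x)$ by the intact sign-free coefficient at $x=z=0$. That coefficient is one, because the nine unencoded tiles have no signs. Every pinned ket or bra amplitude is thus at most $|\psi(0)|+|\psi(1)|$.

Put $D=(\lambda^\nu/2\kappa)^{1/\alpha}$. Equation (8) gives
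$$\sum_{Y\ {\rm near}}(e\delta)^{|Y|}=O(\delta),\qquad\sum_{Y\ {\rm large}}(e\delta)^{|Y|}\le2L^2\,2^{-D}.$$
Choose the least $\nu$ with $L^2\,2^{-D}\le\delta\,16^{-\Omega}$. Then $\lambda^\nu$ is polynomial in $\Omega$, and the second sum is at most $2\delta\|\psi\|^2$. Bounding the sum over families in Eq. (9) by exponentials of these two sums gives Eq. (7). ∎

## VI. Thermal and ground states

We now show that the exact post-measurement state is described by a fault model, which proves Theorem 1. The constants are chosen in the following order: first $\delta$, then the gadgets, and last $\epsilon_0$.

### A. The record

Represent each tile of the encoded network by a patch of the lattice, with four wire ends of alternating types on each side. Join facing ends in adjacent patches by NN singlet outcomes.

These outcomes define a real, nondegenerate, SU(2)-invariant bilinear form between the two sets of four spins. Choose dual real bases whose first two vectors span the four-spin singlet spaces. Joining patches is then ordinary index contraction, and each tile is a real 16-spin singlet.

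The marked tile is a 20-spin singlet. Its fifth leg consists of four unmeasured spins, including an NN pair $(jk)$. The index $z$ labels the two orthonormal singlets in which $(jk)$ has total spin $z$.

By Lemma 4, each tile has a gadget whose leading state yields
$$c_T(T\otimes T+\Delta_T),\qquad c_T>0,\qquad\|\Delta_T\|_1\le\delta/2. \tag{10}$$
There are finitely many tiles, so we pad these gadgets to a common constant size with even sides. Assembling them defines $\mathbf s$ in polynomial time, independently of $\epsilon$ and $\beta$. Let $q_u$ be the number of forced loops in patch $u$.

### B. Expansion in imaginary time

We use the time slicing familiar from low-temperature expansions [21]. Up to a constant,
$$H=\sum_{\rm dimers}P^1+\epsilon\sum_eh_e .$$
Here $e$ runs over pairs of adjacent dimers, and $h_e$ contains the one or two weak bonds between them. By Eq. (1) we can write
$$e^{-\beta H}=V_0V_1\cdots V_n,\qquad V_t=e^{-\tau H},$$
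with $n\ge1$ and $2\ln(1/\epsilon)\le\tau\le4\ln(1/\epsilon)$.

In each slice, group the Dyson series by the set of edges $e$ that occur. Each group factorizes over connected components. For small $\epsilon$, each edge contributes a factor of at most $e^{3\tau\epsilon/2}-1\le\epsilon^{3/4}$ to the operator norm.

Write $\pi$ for the projector onto dimer singlets. An untouched dimer contributes $\pi+e^{-\tau}P^1$. Since $\pi h_e\pi=0$ and $h_e\pi$ creates two triplets, a component with one edge contributes
$$-\frac\epsilon2h_e\pi-\frac\epsilon2\pi h_e+O(\epsilon^2\tau^2).$$
We treat these three terms separately, and call the first two *creation* and *annihilation*.

Each slice is now a sum of products of *events* on disjoint connected sets $X$ of dimers, with $\pi$ elsewhere. The events are the terms $e^{-\tau}P^1$, the three one-edge terms, and the larger components. An event has norm at most $\epsilon^{o(X)}$, where
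$$o(X)=\begin{cases}1&\text{for creation and annihilation,}\\ \max\{3/2,\,|X|/2\}&\text{otherwise.}\end{cases} \tag{11}$$

A term survives in $P^{\mathbf s}e^{-\beta H}P^{\mathbf s}$ only if each forced loop meets an event other than annihilation in $V_0$, and an event other than creation in $V_n$. Keep only these terms. In each of the two slices, assign every forced loop to one such event by a fixed rule.

Let $r(X)$ be the number of loops assigned to an event. Call the event *principal* if it is a creation or annihilation with $r(X)=1$. Every other event satisfies
$$o(X)-r(X)\ge|X|/6. \tag{12}$$
For $r\le1$ this follows from Eq. (11). For $r\ge2$, the spacing of forced loops means that $X$ contains at least four dimers in each of $r$ disjoint balls of radius three. Hence $o-r\ge|X|/2-|X|/4$.

### C. Reduction to faults

Identify patch $u$ in slice $V_t$ with cell $(u,t\bmod n)$. A surface cell thus includes both slices adjacent to the measurement. Call a cell *bad* if it meets a nonprincipal event, and *good* otherwise. Each principal event lies inside a single patch.

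A good cell away from the surface contributes $|0_u\rangle\langle0_u|$. After summing over its principal events, a good surface cell contributes $\epsilon^{q_u}|\chi_u\rangle\langle0_u|$ to $V_0$ and its adjoint to $V_n$. Here $\chi_u$ is exactly the leading state in Eq. (2).

These operators have rank one and present $|0_u\rangle$ to the adjacent slices. The sum over terms with a given bad set therefore factorizes. Each good surface cell gives $\epsilon^{2q_u}|\chi_u\rangle\langle\chi_u|$, and each connected bad component $Y$ gives an operator $O_Y$ on its surface patches.

There are at most $C^{|Y|}$ event configurations in $Y$, where $C$ depends only on the patch size. Every cell of $Y$ meets a nonprincipal event. Equation (12) therefore gives
$$\|O_Y\|\le(C\epsilon^{1/6})^{|Y|}\prod_{(u,0)\in Y}\epsilon^{2q_u}.$$

Apply the record, trace out everything except the output, and divide by $c_T\epsilon^{2q_u}$ for each patch. In each good surface cell, split Eq. (10) into its two terms and count $\Delta_T$ as a further fault. Passing to the entrywise norm costs a constant per cell, and that norm is submultiplicative under contraction. Indices outside the singlet spaces vanish when contracted with an ideal tile. We obtain a fault model with
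$$\|\Phi_Y\|_1\le(C'\epsilon^{1/6}+\delta/2)^{|Y|},$$
where $C'$ depends only on the gadgets. This satisfies Eq. (6) for all $\epsilon\le\epsilon_0$, once $\epsilon_0$ is small enough.

Theorem 6 now gives $p^{\mathbf s}>0$ and
$$\langle\mathbf S_j\cdot\mathbf S_k\rangle^{\mathbf s}=-\frac34+\frac{\psi(1)^2}{\psi(0)^2+\psi(1)^2}+O(\delta).$$
By Eq. (4), the fraction exceeds $0.999$ for inputs in the language and is below $0.001$ otherwise. Choosing $\delta$ so that the error is below $0.01$ proves Theorem 1 at finite $\beta$.

For the ground state, note that $\Xi_0=\langle0|e^{-(\beta-2\tau)H}|0\rangle$. The lower bound on $\Xi$ gives
$$p^{\mathbf s}\ge c\,\frac{\langle0|e^{-(\beta-2\tau)H}|0\rangle}{{\rm Tr}\,e^{-\beta H}},$$
with $c>0$ independent of $\beta$. The ground state is unique, and its amplitudes in the $S^z=0$ sector are strictly positive after a sublattice rotation [22]. It therefore has nonzero overlap with $|0\rangle$, whose amplitudes in that basis have a single sign. Thus $p^{\mathbf s}$ stays bounded away from zero as $\beta\to\infty$, and the estimate passes to the measured ground state. ∎

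## VII. Discussion

Confining negative weights to one imaginary time does not make them removable. The columnar dimer model is sign-free, and its weakly coupled ground state lies in a trivial phase. Nevertheless, one round of commuting symmetric measurements produces PP-hard correlations, and this persists at fixed nonzero temperature. Together with Proposition 3, this shows that the outcome types identified in Ref. [2] cannot be supplemented without losing worst-case efficiency, under standard complexity assumptions.

The change at $J_1=0$ is abrupt. There every record decomposes into chains and loops, which transfer matrices evaluate efficiently. At low enough temperature, an arbitrarily weak fixed interdimer coupling makes the problem hard, because forced loops select the fluctuations that it creates.

Our result has three limitations. First, it concerns specially constructed records, and does not exclude efficient algorithms for records drawn from the Born distribution. These are the records relevant to cross-correlation experiments, and their complexity remains open. Second, we have not estimated $\epsilon_0$, and the value supplied by this proof is very small. Third, the argument does not reach the isotropic model or the O(3) critical point. It rules out a general solution for bipartite Heisenberg antiferromagnets, but leaves room for methods specific to those couplings or to a fixed periodic arrangement of measured pairs.

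## Appendix A: Clusters

Here we prove the properties used in Theorem 6.

Closeness is preserved when either set is enlarged. By induction on merges, any partition into mutually non-close sets is therefore coarser than every partition reached by merging. The final partition is thus independent of the order of merges, which gives the stated bijection. Adjacent cells are close, so each connected component lies in one cluster.

Choose $\alpha\ge1$ with $2^\alpha\ge\kappa+2$. If pieces of sizes $r_1\le r_2$ merge, induction gives
$$d\le r_2^\alpha+(1+\kappa)r_1^\alpha\le(r_1+r_2)^\alpha .$$
This is the first bound in Eq. (8).

For each merge, join a closest pair of cells of the two pieces. This produces a spanning tree. Its edge $e$ has displacement $x_e$ with $|x_e|\le\kappa r_e^\alpha$, where $r_e$ is the size of the smaller piece.

For a cluster of size $r$ we have $\prod_er_e\le2^{r-1}/r$. Indeed, the induction step is
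$$r_1\,\frac{2^{r_1-1}}{r_1}\,\frac{2^{r_2-1}}{r_2}=\frac{2^{r-2}}{r_2}\le\frac{2^{r-1}}{r}.$$
Hence $\prod_e|x_e|\le(2^\alpha\kappa)^r$.

A cluster containing a given cell is specified by a rooted plane tree and its displacements. There are at most $4^r$ such trees, so the number of clusters is at most
$$4^r(2^\alpha\kappa)^{4r}\Big(\sum_{x\in\mathbb Z^3\setminus\{0\}}|x|^{-4}\Big)^{r-1}\le K^r.$$

## Appendix B: Sign-free records

Here we derive Proposition 3. Chen and Liu [3, Appendix C.6] give a fully polynomial randomized approximation scheme for the six-vertex model on loopless 4-regular multigraphs. It requires three nonnegative rational weights at each vertex, each at most the sum of the other two. They also apply it to unmeasured quantum partition functions.

Rotate one sublattice by $\pi$ about the $z$ axis, and shift $H$ to $-\sum_bJ_bP_b^0$. The relevant matrix elements are as follows.

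| Operator | Parallel, diagonal | Antiparallel, diagonal | Off-diagonal |
|---|---|---|---|
| $1+xP^0$, opposite sublattices | $1$ | $1+x/2$ | $x/2$ |
| $P^0$, opposite sublattices | $0$ | $1/2$ | $1/2$ |
| $P^1$, same sublattice | $1$ | $1/2$ | $1/2$ |

Each row satisfies the condition for $x\ge0$. Let $\Pi$ be $P^0_{(jk)}$ if $j,k$ lie on opposite sublattices, and $P^1_{(jk)}$ otherwise. For $O=P^{\mathbf s}$ and $O=P^{\mathbf s}\Pi P^{\mathbf s}$, the scheme approximates
$${\rm Tr}\Big[O\Big(\prod_b(1+\beta J_bP_b^0/r)\Big)^r\Big].$$

Because $p^{\mathbf s}$ can be exponentially small, we compare this with ${\rm Tr}[Oe^{-\beta H}]$ one operator string at a time. Every string has trace in $[0,2^N]$. For a string of length $l$, the exact factor $1/l!$ is replaced by a number between $r^{-l}\binom rl$ and $r^{-l}\binom{r+l-1}l$. For $l^2\le r$ the relative error is $O(l^2/r)$.

Put $W=\beta\sum_bJ_b$. In either expansion, strings longer than $l_0$ contribute at most $2^N\sum_{l>l_0}W^l/l!$. Meanwhile ${\rm Tr}[P^{\mathbf s}e^{-\beta H}]\ge{\rm Tr}\,P^{\mathbf s}\ge1$. Taking $l_0=O(W+N+\ln(1/\eta))$ and $r=O(l_0^2/\eta)$ sufficiently large gives $\langle\Pi\rangle^{\mathbf s}$, and hence the spin correlation, to error $\eta$. ∎
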